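\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\AX}{\mathbf{AX}_{\mathbf{L}}}
\newcommand{\FL}{\mathcal{F}_{\mathbf{L}}}
\newcommand{\mx}{\operatorname{mx}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{Zero-one laws for frame validity:\\ Provability logic and the whole modal cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Verbrugge proved a zero-one law for validity in the finite frames of provability logic GL and axiomatized the almost sure validities. Le Bars had refuted the corresponding law for K, and the case of T remained open.

We settle the question for the fifteen logics of the modal cube together with GL, Grz and wGrz: the law holds exactly for the transitive and the Euclidean logics. For the other six, including T, the probability of a single formula has lower limit 0 and upper limit 1. For GL, Grz, wGrz, S4, K4 and KD4 we axiomatize the almost sure validities and prove exponentially fast convergence. We show that a random frame with $n$ points agrees with the limit logic on all formulas up to size of order $\log n$, and that this order is optimal. Finally, the law for GL fails when the universal or the converse modality is added, when the frames are required to be rooted, and for a finitely axiomatized normal extension of GL.
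\end{abstract}

\section{Introduction}

By the theorem of Glebskii et al.~\cite{glebskii} and Fagin~\cite{fagin}, a relational first-order sentence is true in almost all finite structures or in almost none. Validity of a modal formula in a Kripke model is a first-order property and inherits this law. Validity in a frame quantifies over valuations, and its limit behavior depends on the class of frames.

For a normal modal logic $\Lg$, let $\mu_n^{\Lg}(\varphi)$ be the proportion of the $\Lg$-frames on $[n]=\{1,\dots,n\}$ in which $\varphi$ is valid. We say that $\Lg$ {\em obeys the zero-one law} if $\mu^{\Lg}_n(\varphi)$ tends to 0 or to 1 for every $\varphi$. We say that $\varphi$ {\em oscillates} on a class of frames if this proportion has lower limit 0 and upper limit 1.

\subsection{The number of finite partial orders}

Kleitman and Rothschild~\cite{KR} showed that almost all partial orders have three layers. We use their result in the form given by Brightwell, Pr\"omel and Steger~\cite{BPS}: for some $c>0$, the number of partial orders on $[n]$ is
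\begin{equation}\label{BPS}
P_n=(1+O(e^{-cn}))\sum_{b=0}^n\binom nb2^{(b+1)(n-b)} .
\end{equation}
The exponential error term matters only for our rates of convergence and for the logic {\bf KD4}. Elsewhere an error $o(1)$ suffices.

\subsection{Earlier work on almost sure frame validity}

Halpern and Kapron~\cite{HK} proposed zero-one laws for the frames of {\bf K}, {\bf T}, {\bf S4} and {\bf S5}. Le Bars~\cite{LB} found a formula without asymptotic probability on {\bf K}-frames; see also the erratum~\cite{HKerr}. His example also covers {\bf KD}, since almost all frames are serial. The case of {\bf T} is recorded as unsettled in~\cite{V21}.

Verbrugge~\cite{V21} proved the zero-one law for {\bf GL}. She axiomatized the almost sure validities by diamond and umbrella axioms, and showed that they are the validities of a countable random frame, which is not so for {\bf K}~\cite{GK}. She also refuted the axiomatization for {\bf S4} in~\cite{HK} and announced laws for {\bf S4}, {\bf Grz}, {\bf K4} and {\bf wGrz}; see also~\cite{V22}. We know of no published proofs of these four laws, but the priority for their statements is hers. Sliusarev~\cite{Sl} determined the almost sure validities for {\bf KD5}, {\bf KD45}, {\bf KB4}, {\bf S5}, {\bf GL.3} and {\bf Grz.3}.

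\subsection{Results}

The {\em modal cube} consists of the fifteen logics obtained from {\bf K} by adding some of the axioms D, T, B, 4 and 5.

\begin{theorem}\label{cube}
Let $\Lg$ be a logic of the modal cube, or one of $\mathbf{GL}$, $\mathbf{Grz}$, $\mathbf{wGrz}$. Then $\Lg$ obeys the zero-one law if and only if it contains the axiom 4 or the axiom 5. There is one formula that oscillates on the frames of each of the remaining logics $\mathbf{K}$, $\mathbf{KD}$, $\mathbf{T}$, $\mathbf{KB}$, $\mathbf{KDB}$ and $\mathbf{KTB}$.
\end{theorem}

Theorems~\ref{trans} and~\ref{size} strengthen Verbrugge's theorem on frames, for {\bf GL} itself and for five further transitive logics. They give axioms, transfer to a countable frame, exponential convergence, and the optimal range of formula sizes. The next theorem shows that four natural extensions of her law are false.

\begin{theorem}\label{limits}
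There is an oscillating formula
\begin{enumerate}
\item[(a)] on $\mathbf{GL}$-frames, in the language with the universal modality;
\item[(b)] on $\mathbf{GL}$-frames, in the language with the converse modality;
\item[(c)] on rooted $\mathbf{GL}$-frames, in the basic language.
\end{enumerate}
Moreover, (d) there are a finitely axiomatized normal extension $\Lg$ of $\mathbf{GL}$ and a formula $\varphi$ with $\mu_n^{\Lg}(\varphi)\to1/3$.
\end{theorem}

Section~\ref{prelim} fixes terminology. Sections~\ref{structure} and~\ref{validity} treat transitive frames, and Section~\ref{euclid} treats Euclidean frames. Section~\ref{negative} contains the counterexamples. Section~\ref{complexity} concerns formula size and complexity, and Section~\ref{conclusion} lists what remains open.

\section{The logics and their frames}\label{prelim}

The axioms D, T, B, 4 and 5 define the serial, reflexive, symmetric, transitive and Euclidean frames, respectively. The finite frames of {\bf GL} are the strict partial orders, those of {\bf Grz} are the partial orders, and those of {\bf wGrz} are the transitive antisymmetric frames. These three logics contain 4. See~\cite{CZ} for background.

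The {\em size} of a formula is its number of subformulas when it is written with $\bot,\neg,\wedge,\Diamond$. We put $\boxdot\varphi=\varphi\wedge\Box\varphi$ and $\Diamond^+\varphi=\varphi\vee\Diamond\varphi$.

A point $u$ {\em sees} $v$ if $uRv$, and it sees a set if it sees a member of that set. A point is {\em maximal} if it sees no other point, and a {\em dead end} if it sees no point. Its {\em type} is $\circ$ if it is reflexive and $\bullet$ otherwise. In a transitive antisymmetric frame, $v$ is {\em above} $u$ if $uRv$ and $u\ne v$. The {\em depth} of $u$ is the number of points in a longest chain starting at $u$.

We call $G$ an {\em image} of $F$ if it is a p-morphic image of a generated subframe of $F$. Every formula valid in $F$ is then valid in $G$.

We write $\log$ for $\log_2$, and $c$ for positive constants that may change from line to line. An event holds {\em almost surely} if its probability tends to 1.

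\section{The structure of almost all finite transitive frames}\label{structure}

In this section and the next, $\Lg$ is one of the six logics below. The set $\Theta_i$ lists the types permitted in layer $i$, and $\theta_i=|\Theta_i|$.
\begin{center}
\begin{tabular}{lccc}
$\Lg$ & $\Theta_1$ & $\Theta_2$ & $\Theta_3$\\ \hline
{\bf GL} & $\bullet$ & $\bullet$ & $\bullet$\\
{\bf Grz}, {\bf S4} & $\circ$ & $\circ$ & $\circ$\\
{\bf wGrz}, {\bf K4} & $\bullet,\circ$ & $\bullet,\circ$ & $\bullet,\circ$\\
{\bf KD4} & $\bullet,\circ$ & $\bullet,\circ$ & $\circ$
\end{tabular}
\end{center}

\begin{definition}
A {\em layered frame} for $\Lg$ is a frame together with a partition into a bottom layer $L_1$, a middle layer $L_2$ and a top layer $L_3$, subject to the following conditions. The points of $L_i$ have types in $\Theta_i$. Apart from loops, $R$ consists of all of $L_1\times L_3$ and some pairs in $(L_1\times L_2)\cup(L_2\times L_3)$.
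\end{definition}

The number of layered frames on $[n]$ is
\begin{align}
T_n&=\sum_b\binom nb2^{b(n-b)}\theta_2^{\,b}(\theta_1+\theta_3)^{n-b}\notag\\
&\asymp n^{-1/2}\,2^{n^2/4}\,\bigl(4\theta_2(\theta_1+\theta_3)\bigr)^{n/2}.\label{Tn}
\end{align}
We need a quantitative form of Compton's extension axioms~\cite{compton}. Here {\em many} means at least $\sqrt n$ in a frame with $n$ points, and infinitely many in an infinite frame.

\begin{definition}
A layered frame is {\em $K$-rich} if:
\begin{enumerate}
\item[R1] for all disjoint $A,B\subseteq L_2$ with $|A|+|B|\le K$ and all $\tau\in\Theta_3$, many top points of type $\tau$ are above all of $A$ and none of $B$;
\item[R2] for all $A\subseteq L_1\cup L_3$ with $|A|\le K$ and all $\sigma\in\Theta_2$, many middle points of type $\sigma$ are comparable with all of $A$;
\item[R3] every type in $\Theta_1$ occurs in $L_1$, and every middle point is above a bottom point.
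\end{enumerate}
\end{definition}

Take three countably infinite layers and choose all undetermined pairs and types independently and uniformly. With probability 1 the result is $K$-rich for every $K$. Let $\FL$ be such a frame. For {\bf GL} this construction gives the countable random frame of~\cite{V21}.

\begin{lemma}\label{rich}
For $K\le\frac13\log n$, a uniformly random layered frame on $[n]$ fails to be $K$-rich with probability at most $n^{O(K+1)}\exp(-cn2^{-K})$.
\end{lemma}

\begin{proof}
By (\ref{Tn}), $|L_2|$ is concentrated around $n/2$ with Gaussian tails. Given $L_2$, each other point is a top point with probability $\theta_3/(\theta_1+\theta_3)$, independently. So all layers have at least $n/10$ points, except with probability $O(e^{-cn})$.

Given the partition, the undetermined pairs and types are independent and uniform. Each of the $n^{O(K+1)}$ requirements concerns a binomial variable with mean at least $n2^{-K}/20\ge n^{2/3}/20$. Chernoff's bound completes the proof.
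\end{proof}

\begin{proposition}\label{TV}
The total variation distance between a uniformly random $\Lg$-frame on $[n]$ and the underlying frame of a uniformly random layered frame on $[n]$ is $O(e^{-cn})$.
\end{proposition}

\begin{proof}
A 2-rich frame is an $\Lg$-frame whose layers are determined by depth. By Lemma~\ref{rich}, it suffices to show that the number $f_n$ of $\Lg$-frames is at most $(1+O(e^{-cn}))T_n$.

First consider the number $g_n$ of antisymmetric $\Lg$-frames. It is $P_n$ for {\bf GL}, {\bf Grz} and {\bf S4}, and $2^nP_n$ for {\bf wGrz} and {\bf K4}. In these cases (\ref{BPS}) gives $g_n\le(1+O(e^{-cn}))T_n$. For {\bf KD4} the same inequality is Lemma~\ref{weighted} below.

If two distinct points see each other, deleting one of them leaves an $\Lg$-frame, and the original frame is determined by this frame and the two points. So $f_n\le g_n+n^2f_{n-1}$. By (\ref{Tn}), $T_{n-1}/T_n=O(2^{-n/2})$. Hence $f_n/T_n$ is bounded, by induction, and the required estimate follows.
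\end{proof}

\subsection{Serial transitive frames}

Serial frames form an exponentially small part of the transitive frames, so {\bf KD4} needs its own argument. Let $\mx(P)$ be the number of maximal elements of a partial order $P$. Then $P$ underlies exactly $2^{n-\mx(P)}$ antisymmetric {\bf KD4}-frames. We use Pretzel's operation of pushing down maximal elements~\cite{pretzel}, tracked by height functions as in Propp~\cite{propp}.

\begin{lemma}\label{weighted}
For $\Lg=\mathbf{KD4}$, summing over all partial orders on $[n]$,
\[\textstyle\sum_P2^{n-\mx(P)}\le(1+O(e^{-cn}))T_n.\]
\end{lemma}

\begin{proof}
Give $P$ the {\em weight} $2^{-\mx(P)}$. Call $P$ {\em graded} if, for some partition $L_1,L_2,L_3$, all covering pairs lie in $L_1\times L_2$ or $L_2\times L_3$. Then $\mx(P)\ge|L_3|$, so the graded orders contribute at most $T_n$ to the sum. By (\ref{BPS}) and (\ref{Tn}), $2^{-n}T_n\asymp(3/4)^{n/2}P_n$.

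Call a set of orders {\em negligible} if its total weight is $O(e^{-cn}(3/4)^{n/2}P_n)$. We must show that the non-graded orders are negligible. We already know that, for some $c_0>0$, all but $O(e^{-c_0n}P_n)$ orders are 2-rich frames for {\bf GL}, and that $P_{n-1}=O(2^{-n/2}P_n)$.

\step{Step 1: The covering graph.}
Call a graph on $[n]$ {\em $\varepsilon$-split} if it has disjoint independent sets $X,Y$, each of size at least $(\frac12-\varepsilon)n$, such that any $A\subseteq X$ and $B\subseteq Y$ of size at least $\varepsilon n$ are joined by an edge. We claim that for fixed small $\varepsilon>0$, at most $2^{(1/4-c)n^2}$ triangle-free graphs are not $\varepsilon$-split.

We use the following standard fact. For every $\xi>0$ there is $\delta>0$ such that, for large $n$, all but $2^{(1/4-\delta)n^2}$ triangle-free graphs have a bipartition with at most $\xi n^2$ edges inside the parts.\footnote{By the container theorem~\cite{BMS}, there are $2^{o(n^2)}$ graphs, each with $o(n^3)$ triangles, that include all triangle-free graphs as subgraphs. By triangle removal and stability~\cite{simonovits}, such a graph either has at most $(1/4-2\delta)n^2$ edges or becomes bipartite after deleting $\xi n^2$ edges.}
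The bipartition and these edges can be chosen in $2^{\xi'n^2}$ ways, where $\xi'\to0$ as $\xi\to0$. There are then at most $2^{(1/4-\Omega(\varepsilon^2))n^2}$ choices for the crossing edges in each of the following cases:
\begin{itemize}
\item one part has fewer than $(1-\varepsilon)n/2$ points;
\item neither part is that small, but one contains a matching with at least $\varepsilon n/4$ edges (no point is adjacent to both ends of such an edge);
\item two sets of size at least $\varepsilon n$ in different parts are not joined.
\end{itemize}
In all other cases, deleting the points of a maximal matching from each part leaves sets $X,Y$ as required. Taking $\xi$ small proves the claim.

An order is determined by its covering graph, which is triangle-free, and one linear extension. So the orders whose covering graph is not $\varepsilon$-split are negligible. So are the disconnected orders, since by (\ref{Tn}) their number is at most
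\[\sum_{1\le j\le n/2}\binom njP_jP_{n-j}\le2^{-n/2+o(n)}P_n .\]
From now on the covering graph $H$ is connected and $\varepsilon$-split. We fix sets $X,Y$ for each such $H$.

\step{Step 2: Cubes.}
To {\em flip} a maximal or minimal element $v$ is to reverse all covering pairs at $v$. The result is an order with the same covering graph. Indeed, deleting $v$ creates no new covering pair, and the neighbors of $v$ form an antichain.

Suppose that $P$ has $f$ maximal or minimal elements in $X$. Since $X$ is independent, they can be flipped independently. The resulting $2^f$ orders form an {\em $X$-cube} of dimension $f$, whose weight is at most $(3/2)^f$. We define $Y$-cubes likewise. Each order lies in one cube of each kind.

If a cube contains a 2-rich order, all its members are graded, because the flips only move points between $L_1$ and $L_3$.

\step{Step 3: Few cubes suffice.}
We claim that the orders under consideration are covered by $2^{\gamma n}P_{n-1}$ cubes, where $\gamma\to0$ as $\varepsilon\to0$.

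A {\em height function} for $P$ is a map $h:[n]\to\mathbb R$ with $0<h(v)-h(u)<1$ whenever $v$ covers $u$. Subtracting 1 at a maximal element, or adding 1 at a minimal element, gives a height function for the flipped order.

Flip maximal elements other than $n$ for as long as possible. The process stops, since $h(n)$ stays fixed and $H$ is connected. It ends in one of the $P_{n-1}$ orders $Q$ with greatest element $n$. Fix a height function $h_Q$ with values in $(0,1)$ for each such $Q$. Undoing the flips gives a height function $h$ for $P$ with $h(n)=h_Q(n)$ and $h-h_Q$ integer-valued.

Let $a,a'$ be the $\lceil\varepsilon n\rceil$-th smallest and largest heights in $X$, and let $b,b'$ be those in $Y$. Since $H$ is $\varepsilon$-split, $a'-b<1$ and $b'-a<1$. Hence $a'-a<1$ or $b'-b<1$; say the latter. Put
\[Y'=\{y\in Y: b\le h(y)\le b'\},\quad S=[n]\setminus(X\cup Y').\]
Then $|S|\le4\varepsilon n$. Given $Q$, there are $O(n^2)$ possible values of $b$, and $b$ and $S$ determine $h$ on $Y'$. As $H$ is connected and $X$ is independent, we can list $S$ so that each point is within distance 2 of $Y'$ or of an earlier point. Each point of $S$ then has at most four possible heights. Thus $h$ has at most $2^{\gamma n-1}$ possible restrictions to $[n]\setminus X$, with $\gamma$ as claimed.

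This restriction and $Q$ determine the $X$-cube of $P$. For if two heights are possible at $x\in X$, they differ by 1 and the heights of all neighbors of $x$ lie between them. So the two choices differ by a flip. Allowing for the symmetric case $a'-a<1$ proves the claim.

\step{Step 4: Summation.}
Choose $\eta>0$ with $(4/3)^\eta<e^{c_0}$, and then $\varepsilon$ with $2^\gamma<(3/2)^\eta$. The cubes from Step 3 of dimension at most $(\frac12-\eta)n$ have total weight at most
\[2^{\gamma n}P_{n-1}(3/2)^{(1/2-\eta)n},\]
which is negligible. Every other cube has weight at most $(3/4)^{(1/2-\eta)n}$ times its cardinality. If it contains a non-graded order, it contains no 2-rich order. So the total weight of these cubes is
\[O\bigl((3/4)^{(1/2-\eta)n}e^{-c_0n}P_n\bigr),\]
which is negligible as well.
\end{proof}

\section{Validity in almost all finite transitive frames}\label{validity}

The axioms below adapt the diamond and umbrella axioms of~\cite{V21} to points of both types. Put
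\begin{gather*}
\beta=q\wedge\Diamond(\neg q\wedge\Diamond q),\\
\mathrm{top}_\bullet=\Box\bot,\qquad \mathrm{top}_\circ=\boxdot\Diamond\top,\\
\mathrm{mid}_\bullet=\Box(p\to\Box p),\qquad \mathrm{mid}_\circ=\Box p\to p.
\end{gather*}
Recall the depth formulas $\mathrm{bd}_1=\Diamond\Box p_1\to p_1$ and $\mathrm{bd}_{k+1}=\Diamond(\Box p_{k+1}\wedge\neg\mathrm{bd}_k)\to p_{k+1}$.

Let $\AX$ be the least normal logic containing $\Lg$, $\mathrm{bd}_3$, and the following formulas, for all $k\ge1$, $\tau\in\Theta_3$ and $\sigma\in\Theta_2$. The index $i$ ranges over $1,\dots,k$.
\begin{align}
&\neg(p\wedge\Diamond(\neg p\wedge\Diamond(p\wedge\Diamond\neg p)))\tag{DEP}\\
&\textstyle\bigwedge_i\Diamond^+(q_i\wedge\Diamond\neg q_i\wedge\Box p_i)\to\Diamond(\mathrm{top}_\tau\wedge\bigwedge_ip_i)\tag{DIA}\\
&\textstyle\beta\wedge\bigwedge_i\Diamond\boxdot p_i\to\Diamond(\neg\beta\wedge\mathrm{mid}_\sigma\wedge\bigwedge_i\Diamond p_i)\tag{UMB}
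\end{align}
The axiom DEP is from~\cite{HK}. A transitive frame validates it exactly when it is antisymmetric and has no chain of four points.

\begin{definition}
A {\em template} is a finite layered frame with a single bottom point $r$, which is below all other points, and with middle layer $Y$ and top layer $Z$ such that:
\begin{itemize}
\item for each $\tau\in\Theta_3$, some $z_\tau\in Z$ of type $\tau$ is above all of $Y$;
\item for each $\sigma\in\Theta_2$, some $y_\sigma\in Y$ of type $\sigma$ is below all of $Z$.
\end{itemize}
\end{definition}

\begin{lemma}\label{select}
If a formula $\varphi$ of size $s$ is refuted in an $(s+4)$-rich frame $F$, then it is refuted in a template with $|Y|\le s+3$ and $|Z|\le(s+3)^2$.
\end{lemma}

\begin{proof}
Fix a valuation and a point $w$ where $\varphi$ is false. Let $r$ be a bottom point equal to or below $w$. Let $\Sigma$ be the set of $\chi$ such that $\Diamond\chi$ is a subformula of $\varphi$. We select points in three rounds.
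\begin{enumerate}
\item For each $\chi\in\Sigma$ that is true at some top point, put one such point in $Z_0$. Add $w$ if it is a top point.
\item For each $\chi\in\Sigma$ that is true at some middle point above $r$, put one such point in $Y$. Add $w$ if it is a middle point. By R2, add for each $\sigma\in\Theta_2$ a point $y_\sigma$ of type $\sigma$ above $r$ and below all of $Z_0$.
\item Start $Z$ with $Z_0$. For each $y\in Y$ and each $\chi\in\Sigma$ that is true at a top point above $y$, add one such point. By R1, add for each $\tau\in\Theta_3$ a point $z_\tau$ of type $\tau$ above all of $Y$.
\end{enumerate}
Restrict the model to $\{r\}\cup Y\cup Z$ and add all pairs $(y_\sigma,z)$ with $z\in Z$. The frame is a template of the stated size.

The subformulas of $\varphi$ keep their truth values, by induction. Every true $\Diamond\chi$ has retained a witness. An added pair makes no new $\Diamond\chi$ true: if $\chi$ holds at a top point, then it holds at a point of $Z_0$, which $y_\sigma$ already saw.
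\end{proof}

\begin{lemma}\label{realize}
Let $G$ be a template with $|Y|<K$ and $|Z|\le K^2$. Let $F$ be $K$-rich, and either countably infinite or of size $n\ge\max(n_0,2^K)$, where $n_0$ is an absolute constant. Then $G$ is an image of $F$.
\end{lemma}

\begin{proof}
Choose a bottom point $b$ of $F$ of the same type as $r$. By R2, choose distinct middle points $m_y$ above $b$, one for each $y\in Y$ and of the same type as $y$. We define a map $f$ on the subframe generated by $b$.

Put $f(b)=r$ and $f(m_y)=y$. Send every other middle point of type $\sigma$ to $y_\sigma$. Call $z\in Z$ {\em allowed} for a top point $u$ if it has the type of $u$ and is above every $y$ for which $u$ is above $m_y$. If $u$ has type $\tau$, then $z_\tau$ is allowed. Choose $f(u)$ uniformly among the allowed points, independently for different $u$.

The map preserves types and the relation. For the back condition, it suffices that for every middle point $m$ in the domain and every $z$ above $f(m)$, some $u$ above $m$ has $f(u)=z$. By R1, many points $u$ of the type of $z$ are above $m$ and above no $m_y$ other than $m$. The point $z$ is allowed for all of them.

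In the finite case, some requirement therefore fails with probability at most $nK^2(1-K^{-2})^{\sqrt n}<1$. In the infinite case, each of the countably many requirements holds with probability 1. A successful $f$ is onto, since $y_\sigma$ is below all of $Z$.
\end{proof}

\begin{theorem}\label{trans}
Let $\Lg$ be one of $\mathbf{GL}$, $\mathbf{Grz}$, $\mathbf{wGrz}$, $\mathbf{S4}$, $\mathbf{K4}$, $\mathbf{KD4}$. For each formula $\varphi$, these statements are equivalent:
\begin{enumerate}
\item $\AX\vdash\varphi$;
\item $\varphi$ is valid in all templates;
\item $\FL\models\varphi$;
\item $\mu_n^{\Lg}(\varphi)\to1$;
\item $\mu_n^{\Lg}(\varphi)$ does not tend to 0.
\end{enumerate}
Moreover, $\mu_n^{\Lg}(\varphi)$ is within $O(e^{-cn})$ of its limit, where $c>0$ depends on $\varphi$.
\end{theorem}

\begin{proof}
Let $s$ be the size of $\varphi$. By Lemma~\ref{rich} and Proposition~\ref{TV}, a random $\Lg$-frame is $(s+4)$-rich with probability $1-O(e^{-cn})$. The rate of convergence will follow from this.

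\step{1 $\Rightarrow$ 2.}
Templates validate $\Lg$, $\mathrm{bd}_3$ and DEP.

If the antecedent of DIA holds at $x$, then $x$ and the $k$ witnesses are not maximal. They all see $z_\tau$, which therefore satisfies $\mathrm{top}_\tau\wedge\bigwedge_ip_i$.

If the antecedent of UMB holds at $x$, then $x=r$, because $\beta$ requires depth 3. Also, each $p_i$ holds somewhere in $Z$. So $y_\sigma$ satisfies $\neg\beta\wedge\bigwedge_i\Diamond p_i$. It satisfies $\mathrm{mid}_\sigma$ because it is reflexive if $\sigma=\circ$, and sees only maximal points if $\sigma=\bullet$.

\step{2 $\Rightarrow$ 3.}
This follows from Lemma~\ref{select}.

\step{3 $\Rightarrow$ 4.}
If $\varphi$ is refuted in an $(s+4)$-rich frame, it is refuted in a template by Lemma~\ref{select}, and hence in $\FL$ by Lemma~\ref{realize}.

\step{4 $\Rightarrow$ 5.}
This is immediate.

\step{5 $\Rightarrow$ 1.}
Suppose $\AX\nvdash\varphi$. By Segerberg's theorem, every normal extension of {\bf K4} containing some $\mathrm{bd}_k$ is complete for its finite frames~\cite{segerberg,CZ}. So $\varphi$ is refuted in a finite $\AX$-frame $G$ with a root $r$. This frame is antisymmetric and has depth at most 3. Let $Z$ be its set of maximal points, whose types lie in $\Theta_3$. We show that $G$ is an image of a template.

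If $r$ has depth 1, then $G$ is isomorphic to the subframe generated by some $z_\tau$ in any template. Otherwise, list the non-maximal points as $y_1,\dots,y_k$. Make $q_i$ true exactly at $y_i$, and $p_i$ true exactly at the points seen by $y_i$. For each $\tau\in\Theta_3$, DIA gives a point that is seen by all $y_i$ and satisfies $\mathrm{top}_\tau$. A maximal point equal to it or above it has type $\tau$ and lies above all $y_i$. Call this point $z_\tau$.

If $r$ has depth 2, add points $y_\sigma$ below all of $Z$, and then a new root of a type in $\Theta_1$. This gives a template with $G$ as a generated subframe.

If $r$ has depth 3, let $Y$ be the set of points of depth 2, and fix $\sigma\in\Theta_2$. Let $p_1,\dots,p_k$ define the singletons in $Z$, and make $q$ false exactly on $Y$. Make $p$ true exactly on $Y$ if $\sigma=\bullet$, and false exactly on $Y$ if $\sigma=\circ$. Then $\beta$ holds at $r$, and $\mathrm{mid}_\sigma$ fails at the points of $Y$ whose type is not $\sigma$. So UMB gives a point other than $r$ that sees all of $Z$ and is either maximal or a point of $Y$ of type $\sigma$.

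If the second alternative occurs for every $\sigma$, then $G$ is a template. Otherwise $Z$ is a single reflexive point $z$. In that case add points $y_\sigma$ between $r$ and $z$. The result is a template, and sending the new points to $z$ is a p-morphism onto $G$.

Thus $\varphi$ is refuted in a template. By Lemma~\ref{realize} it is refuted in $\FL$, and by Lemma~\ref{select} in a template with $|Y|\le s+3$ and $|Z|\le(s+3)^2$. By Lemma~\ref{realize} again, it is refuted in all large $(s+4)$-rich frames. Hence $\mu_n^{\Lg}(\varphi)\to0$.
\end{proof}

\section{Validity in almost all finite Euclidean frames}\label{euclid}

The next proposition builds on Sliusarev's work~\cite{Sl}, which identifies the almost sure validities for four of these six logics and uses the same p-morphisms. We give a direct count that covers all six.

\begin{proposition}\label{eucl}
The logics $\mathbf{K5}$, $\mathbf{KD5}$, $\mathbf{K45}$, $\mathbf{KD45}$, $\mathbf{KB4}$ and $\mathbf{S5}$ obey the zero-one law. The almost sure validities form the logic $\mathbf{KD5}$ in the first case, and the logic itself in the other five.
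\end{proposition}

\begin{proof}
In a Euclidean frame the reflexive points fall into clusters that see only themselves. Each other point sees an arbitrary subset of one cluster. So a rooted Euclidean frame is a dead end, a cluster, or a cluster with an irreflexive root that sees a nonempty part of it.

Let $\Lg'$ be the claimed limit logic, which has the finite model property. It suffices to show that the random frame is almost surely an $\Lg'$-frame, and that each fixed finite rooted $\Lg'$-frame $G$ is almost surely an image of it. Let $K=|G|$.

\step{K5 and KD5.}
There are at least $2^{n^2/4-O(n)}$ frames. At most $n^{O(n)}2^{n^2/5}$ of them have no irreflexive point or have only clusters of size below $n/5$. Exclude these and condition on the clusters.

Each irreflexive point now chooses its set of successors uniformly from at least $2^{n/5}-1$ sets. At most $2n^{K+1}$ of these sets contain fewer than $K$ points, or omit fewer than $K$ points, of their cluster. Almost surely no point chooses such a set. The frame is then serial.

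Take an irreflexive point $x$. If $G$ is a cluster, map the cluster of the successors of $x$ onto it. Otherwise, map $x$ to the root, its successors onto the successors of the root, and the rest of their cluster onto the whole cluster of $G$.

\step{K45, KD45, KB4 and S5.}
A frame is determined by its connected components and its set of reflexive points. There are at least $n^{n-o(n)}$ frames, since every equivalence relation is one. At most $4^nn^{(1-\varepsilon)n}$ have $\varepsilon n$ or more components. So for each $\varepsilon>0$ there are almost surely fewer than $\varepsilon n$ components, and the size of the largest one tends to infinity in probability.

For {\bf KB4} and {\bf S5} this component is a cluster. For {\bf K45} and {\bf KD45}, given the components, its cluster is a uniformly random nonempty subset of it. Almost surely this subset is proper and has at least $K$ points. This covers every $G$ except the dead end, which is needed for {\bf K45} and {\bf KB4}.

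For these two logics, take a frame with no dead end and fewer than $\varepsilon n$ components. In at least $(1-\varepsilon)n$ ways we can detach a point that is not the only reflexive point of its component and make it a dead end. Each resulting frame has exactly one dead end and arises in at most $2\varepsilon n$ ways. So the frames we started from form a proportion at most $2\varepsilon/(1-\varepsilon)$ of all frames. As $\varepsilon$ is arbitrary, there is almost surely a dead end.
\end{proof}

\section{Classes of frames without a zero-one law}\label{negative}

We use a configuration whose sets must have logarithmic size, and which exists only when the ideal sizes are close enough to integers. This mechanism goes back to kernels in random digraphs~\cite{vega} and underlies Le Bars' example~\cite{LB}. Our first moment estimate is close to one of Popova and Zhukovskii~\cite{PZ}, who also use many sets to magnify the loss from rounding. Their sentences require cliques, which modal formulas cannot describe. Our configuration forbids edges only between different sets, so it is insensitive to loops and also fits into a partial order.

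\subsection{Necklaces}

We treat three random models on $[n]$ together.
\begin{itemize}
\item {\em Directed:} each ordered pair of distinct points is in $R$ with probability $1/2$, independently. The loops are fixed arbitrarily.
\item {\em Symmetric:} the same, with unordered pairs.
\item {\em Layered:} a random layered frame for {\bf GL} on a fixed partition with sizes $(\frac14+o(1))n$, $(\frac12+o(1))n$ and $(\frac14+o(1))n$.
\end{itemize}

\begin{definition}
A {\em necklace} consists of pairwise disjoint nonempty sets $C_1,\dots,C_{24},D$, with indices taken modulo 24, such that:
\begin{enumerate}
\item[N1] for even $i$, no point of $C_i$ sees $C_{i-1}\cup C_{i+1}$;
\item[N2] for every $i$, each point that sees $C_{i-2}$ and $C_{i+2}$, and also $D$ if $i=1$, sees $C_i$.
\end{enumerate}
In the layered model we also require $D\subseteq L_3$, $C_i\subseteq L_3$ for odd $i$, and $C_i\subseteq L_2$ for even $i$.
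\end{definition}

Throughout this section, $\lambda=\log n$. Since the increments of $n/\lambda$ tend to 0, both kinds of sequence in the next proposition exist.

\begin{proposition}\label{necklace}
Let $n$ run through a sequence with $n/(\lambda2^{j})\to\alpha$ for some integers $j=j(n)$. In each of the three models, the probability that there is a necklace tends to 0 if $\alpha=\ln2$, and to 1 if $\alpha=1$.
\end{proposition}

\begin{proof}
Let $V_i$ be the set from which $C_i$ is taken, and $U_i$ the set of points at which clause $i$ of N2 has to be tested. In the first two models $V_i=U_i=[n]$. In the layered model, $(V_i,U_i)$ is $(L_3,L_2)$ for odd $i$ and $(L_2,L_1)$ for even $i$; at other points the clause holds automatically.

Define constants by $|V_i|\sim\nu_in$, by $|U_i|\sim\rho_in$ for $i\ne1$, and by $|U_1|\sim2\rho_1n$. In all three models the $\rho_i$ are powers of 2, and
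\begin{equation}\label{gain}
\textstyle\prod_i\nu_i/\rho_i=2 .
\end{equation}
Replacing $D$ by one of its points preserves a necklace, so we may take $D=\{d\}$. Write $k_i=|C_i|$.

\step{Step 1: The sizes.}
Almost surely every necklace satisfies
\begin{equation}\label{range}
\lambda-3\log\lambda\le k_i\le3\lambda\quad\text{for all }i.
\end{equation}
For the lower bound, fix $S\subseteq V_i$ with $|S|\le\lambda-3\log\lambda$, and at most three further points of $V_i$. The probability that no point of $U_i$ sees these points while missing $S$ is $\exp(-\Omega(\lambda^3))$. There are only $\exp(O(\lambda^2))$ choices. So almost surely such a point exists for every choice, and N2 excludes $C_i=S$.

It follows that $|C_{i-1}\cup C_{i+1}|\ge\lceil1.8\lambda\rceil$. The expected number of disjoint sets of sizes $\lceil1.8\lambda\rceil$ and $\lfloor3\lambda\rfloor$, taken from $V_{i+1}$ and $V_i$, that lack all the edges forbidden by N1 is at most $2^{(4.8-5.4)\lambda^2+O(\lambda)}$. This tends to 0 and gives the upper bound.

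\step{Step 2: The first moment.}
Fix $d$ and sizes satisfying (\ref{range}). A {\em candidate} is a tuple $W=(C_1,\dots,C_{24})$ of disjoint sets $C_i\subseteq V_i\setminus\{d\}$ of these sizes. We also write $W$ for their union. The number of candidates is
\[N\sim\textstyle\prod_i\binom{|V_i|}{k_i}.\]
Let $\pi$ be the probability that a given candidate satisfies N1, and satisfies N2 at all points outside $W\cup\{d\}$. Put
\[E=\textstyle\sum_ik_ik_{i+1},\qquad z_i=\rho_in2^{-k_i}/\lambda .\]
Condition N1 has probability $2^{-E}$. An outside point $u$ violates N2 with probability
\[p_u=(1+o(1))\textstyle\sum_{i:\,u\in U_i}2^{-k_i},\]
where the term for $i=1$ is to be halved. In particular $p_u=O(\lambda^3/n)$. All these events are independent, so
\[\textstyle\pi=2^{-E}\exp\bigl(-(1+o(1))\lambda\sum_iz_i\bigr).\]

Put $\ell=\log(n/\lambda)$ and $t_i=k_i-\ell$, so that $z_i=\rho_i2^{-t_i}$ and $t_i\ge-2\log\lambda$. The function $k\mapsto k\ln(e\nu_i\lambda/k)$ has bounded derivative on the range (\ref{range}). Hence Stirling's formula gives
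\[\ln\tbinom{|V_i|}{k_i}=k_i\ell\ln2+\lambda(1+\ln\nu_i)+o(\lambda)(1+|t_i|).\]
Also,
\[\textstyle\ell\sum_ik_i-E=-\ell\sum_it_i-\sum_it_it_{i+1}.\]
Let $g(z)=z-1-\ln z\ge0$ and $\Delta=\sum_ig(z_i)$. Note that $|t_i|+z_i=O(1+g(z_i))$. Combining these formulas with (\ref{gain}), we obtain, uniformly in the sizes,
\begin{multline}\label{first}
\ln(N\pi)=\lambda(\ln2-\Delta)\\
-\ln2\,\textstyle\sum_it_it_{i+1}+o(\lambda)(1+\Delta).
\end{multline}

\step{Step 3: The case $\alpha=\ln2$.}
Each $z_i$ is $\ln2+o(1)$ times a power of 2. The function $g$ decreases on $(0,1]$ and increases on $[1,\infty)$, and
\[g(\ln2)=g(2\ln2)=\ln2-1-\ln\ln2>0.0596 .\]
So $\Delta>1.43$ for large $n$, whereas $2\ln2<1.39$. Moreover,
\[-t_it_{i+1}\le2(\log\lambda)(|t_i|+|t_{i+1}|)=o(\lambda)(1+\Delta).\]
By (\ref{first}), $nN\pi\le e^{-0.03\lambda}$ for large $n$. The factor $n$ accounts for the choice of $d$, and there are at most $(3\lambda)^{24}$ choices of sizes. So almost surely there is no necklace.

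\step{Step 4: The case $\alpha=1$.}
Fix $d\in V_1$ and take $k_i=j+\log\rho_i$. Then $z_i\to1$ and $k_i=\lambda-\log\lambda+O(1)$, and (\ref{first}) gives $N\pi=n^{1+o(1)}$. Let $X$ count the candidates that form a necklace with $\{d\}$.

Given N1, condition N2 almost surely also holds at all $u\in W\cup\{d\}$. Indeed, let $u\in U_i$. If N1 forbids $u$ to see $C_i$, it also forbids $u$ to see one of $C_{i-2},C_{i+2}$, and clause $i$ is vacuous at $u$. Otherwise $u$ misses $C_i$ with probability at most $2^{1-k_i}$. These events depend only on pairs inside $W\cup\{d\}$. Therefore $\mathbb EX\sim N\pi$.

Let $\pi(W,W')$ be the probability that both candidates are counted by $X$. By Chebyshev's inequality, it suffices to prove, uniformly in $W$, that
\begin{equation}\label{second}
\textstyle\sum_{W'}\pi(W,W')\le(1+o(1))N\pi^2 .
\end{equation}

Put $M=|W|$, $S=W\cap W'$, $s=|S|$ and $a_i=|C_i\cap S|$. Let $\Gamma$ be the graph on $W$ that joins all of $C_i$ to all of $C_{i+1}$, and define $\Gamma'$ from $W'$ likewise. Let $E'$ be their number of common edges, so $E'\le\sum_ia_ia_{i+1}$. Both candidates satisfy N1 with probability at most $2^{-2E+E'}$. The proportion of candidates $W'$ with a given $s$ is at most $(O(\lambda^2)/n)^s$.

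Omitting $O(\lambda)$ factors from $\prod_u(1-p_u)$ changes it by a factor $1+o(1)$. So in upper bounds we may test N2 only outside $W\cup W'\cup\{d\}$. We distinguish three ranges of $s$.

\step{Small overlap, $s\le\lambda/10$.}
An outside point violates N2 for both candidates with probability at most
\[\textstyle\sum_{i,i'}2^{-|C_i\cup C'_{i'}|}=O(n^{-1.8}).\]
Hence $\pi(W,W')\le(1+o(1))\pi^22^{E'}$. Since $E'\le s^2/2\le s\lambda/20$, this range contributes at most
\[(1+o(1))N\pi^2\sum_{s\ge0}\bigl(O(\lambda^2)n^{-0.95}\bigr)^s=(1+o(1))N\pi^2 .\]

\step{Medium overlap, $\lambda/10<s<M-\lambda/10$.}
Ignoring N2 gives $\pi(W,W')\le\pi^22^{E'+O(\lambda)}$. With $x_i=a_i/k_i$, we have
\[\lambda s-E'\ge\lambda^2\Bigl(\sum_ix_i(1-x_{i+1})-o(1)\Bigr).\]
On $[0,1]^{24}$ the sum vanishes only when all $x_i$ are 0 or all are 1. The present range stays away from these two points. By compactness, $\lambda s-E'\ge c\lambda^2$. This range therefore contributes at most $N\pi^22^{-c\lambda^2+O(\lambda\log\lambda)}=o(N\pi^2)$.

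\step{Large overlap, $r=M-s\le\lambda/10$.}
Ignoring N2 for $W'$ gives $\pi(W,W')\le(1+o(1))\pi2^{-(E-E')}$. The candidate $W'$ is determined by $S$, by its $r$ new points with their indices, and by the map $f:S\to\{1,\dots,24\}$ that gives the indices of the old points in $W'$. The first two data can be chosen in at most $(24Mn)^r$ ways.

All degrees in $\Gamma$ are $(2-o(1))\lambda$. So at least $1.9\lambda r$ edges of $\Gamma$ meet $W\setminus S$. Call an edge of $\Gamma$ inside $S$ {\em lost} if it is not in $\Gamma'$, and let $b(f)$ be the number of lost edges. Then
\[E-E'\ge1.9\lambda r+b(f).\]
We claim that $\sum_f2^{-b(f)}=\lambda^{O(1)}$ for each $S$, where $f$ ranges over the maps that arise from candidates.

The maps with $b(f)>5M$ contribute at most $24^M2^{-5M}\le1$. If $b(f)\le5M$, then only $O(1)$ points lie on $\lambda/3$ or more lost edges. Any two other points of $C_i\cap S$ have at least
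\[(2-\tfrac1{10}-\tfrac23-o(1))\lambda>1.2\lambda\]
common neighbors in $\Gamma'$. Points in different sets of $W'$ have at most $\lambda$ common neighbors in $\Gamma'$. So $f$ is constant on each $C_i\cap S$, apart from $O(1)$ exceptions. There are $\lambda^{O(1)}$ such maps, which proves the claim.

This range therefore contributes at most
\[\lambda^{O(1)}\pi\sum_{r\ge0}(24Mn^{-0.9})^r=\lambda^{O(1)}\pi .\]
This is $o(N\pi^2)$, since $N\pi=n^{1+o(1)}$. We have proved (\ref{second}).
\end{proof}

\subsection{The oscillating formulas}

Take variables $c_1,\dots,c_{24},d$. Let $\psi$ be the conjunction of the formulas stating that no two of them are true together, and of
\begin{align*}
&c_i\to\Box\neg(c_{i-1}\vee c_{i+1})&&(i\text{ even}),\\
&\Diamond c_{i-2}\wedge\Diamond c_{i+2}\to\Diamond c_i&&(i\ne1),\\
&\Diamond d\wedge\Diamond c_{23}\wedge\Diamond c_3\to\Diamond c_1 .
\end{align*}
For an operator $\mathsf A$, put
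\[\textstyle\Phi(\mathsf A,\psi)=\neg\bigl(\mathsf A\psi\wedge\neg\mathsf A\neg d\wedge\bigwedge_i\neg\mathsf A\neg c_i\bigr).\]
In a frame where $\mathsf A$ means ``at every point'', this formula is valid exactly when there is no necklace.

\begin{proof}[Proof of Theorem~\ref{cube}]
Theorem~\ref{trans} and Proposition~\ref{eucl} cover the twelve logics that contain 4 or 5.

Conditioned on its loops, a random frame for {\bf K} or {\bf T} is the directed model, and a random frame for {\bf KB} or {\bf KTB} is the symmetric model. Both models are almost surely serial, so the limit behavior for {\bf KD} and {\bf KDB} is that for {\bf K} and {\bf KB}. In both models, almost surely every point sees every point in exactly two steps. Hence $\Phi(\Box\Box,\psi)$ oscillates by Proposition~\ref{necklace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limits}(a)--(c)]
By Proposition~\ref{TV}, we may use a random layered frame for {\bf GL}. Almost surely it is 2-rich and its layers have the sizes of the layered model. Obtain $\psi'$ from $\psi$ by adding the conjuncts $d\to\Box\bot$, $c_i\to\Box\bot$ for odd $i$, and $c_i\to\Diamond\top\wedge\Box\Box\bot$ for even $i$. In a 2-rich frame they put the sets in the required layers.

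For (a), take $\Phi(\mathsf A,\psi')$, where $\mathsf A$ is the universal modality.

For (b), let $\blacksquare$ be the converse box, and put $\mathsf B\chi=\chi\wedge\Box\chi\wedge\blacksquare\chi$. Any two points of a 2-rich frame are joined by at most three comparabilities. So $\Phi(\mathsf{BBB},\psi')$ oscillates.

For (c), a random rooted {\bf GL}-frame is a root below a random {\bf GL}-frame on $n-1$ points. Almost surely $\Diamond\Diamond\Diamond\top$ holds only at the root, and there $\Box$ ranges over all other points. So $\Diamond\Diamond\Diamond\top\to\Phi(\Box,\psi')$ oscillates.
\end{proof}

\subsection{An extension of provability logic}

\begin{proof}[Proof of Theorem~\ref{limits}(d)]
Let $\Lg$ extend {\bf GL} by $\Box\Box\Box\bot$ and
\begin{gather*}
\neg\bigl(\Diamond(\Box\bot\wedge p\wedge q)\wedge\Diamond(\Box\bot\wedge p\wedge\neg q)\wedge\Diamond(\Box\bot\wedge\neg p)\bigr),\\
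\Diamond\Diamond\top\wedge\Diamond(\Box\bot\wedge p)\to\Diamond\Diamond p,\\
\neg\bigl(\Diamond(\Diamond p\wedge\Box p)\wedge\Diamond(\Diamond\neg p\wedge\Box\neg p)\wedge\Diamond(\Diamond p\wedge\Diamond\neg p)\bigr).
\end{gather*}
Let $X,Y,Z$ be the sets of points of depth 3, 2 and 1, with sizes $x,y,z$. The {\em label} of a point of $Y$ is its set of successors.

The axioms say the following. Each label has one or two elements. Each point of $X$ sees a nonempty subset of $Y$ together with the union of its labels, and nothing else. The labels of this subset form an {\em admissible} family: there are at most two of them, and their union has at most two elements.

Call a frame {\em typical} if $z=2$ and exactly two of the three possible labels occur. For each choice of the missing label, the number of typical frames is the same, namely
\begin{align*}
M_n&=\sum_{x+y=n-2}\frac{n!}{x!\,y!\,2}(2^y-2)(2^y-1)^x\\
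&\asymp n^{3/2}\,2^{n^2/4+n/2}.
\end{align*}
A typical frame validates $\varphi=\neg(\Box\Box\bot\wedge\Diamond p\wedge\Diamond\neg p)$ exactly when the missing label is $Z$. It remains to show that there are $o(M_n)$ other frames.

Let $j$ be the least number of points whose removal from $Y$ leaves an admissible family of labels. Each point of $X$ has at most $n^42^{y-j}$ choices. So there are at most $n^{O(n)}2^{x(y-j)}$ frames with given $x,y,z,j$. We may therefore assume that $z$, $j$ and $|x-n/2|$ are all below $n^{2/3}$.

The labels can then be assigned in at most $n^{4+3j}2^y=2^{n/2+o(n)}$ ways. Hence the number of frames with a given $z$ is at most
\[n^z\,2^n\,2^{n/2+o(n)}\,2^{(n-z)^2/4}=2^{n^2/4+(3-z)n/2+o(zn)} .\]
The sum over $z\ge3$ is $o(M_n)$.

If $z=2$ and all three labels occur, each point of $X$ has at most $\frac78\cdot2^y$ choices, and the bound improves by a factor $(7/8)^x$. If $z=2$ and only one label occurs, it improves by a factor $2^{-n/2+o(n)}$. Finally, the number of frames with $z=1$ is at most
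\[\sum_{x+y=n-1}\frac{n!}{x!\,y!}2^{xy}=O(M_n/n).\]
Thus $\mu_n^{\Lg}(\varphi)\to1/3$.
\end{proof}

\section{Formula size and complexity}\label{complexity}

Theorem~\ref{trans} concerns one formula at a time. Its proof also shows how long a formula must be to separate a random frame from the limit logic.

\begin{theorem}\label{size}
Let $\Lg$ be as in Theorem~\ref{trans}, and let $F$ be a random $\Lg$-frame on $[n]$. Almost surely, both of the following hold:
\begin{enumerate}
\item for all $\varphi$ of size at most $\frac14\log n$, we have $F\models\varphi$ if and only if $\AX\vdash\varphi$;
\item $F$ refutes a theorem of $\AX$ of size $O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{rich} and Proposition~\ref{TV}, $F$ is almost surely $\lfloor\frac13\log n\rfloor$-rich. The proof of Theorem~\ref{trans} shows that an $(s+4)$-rich frame of size $n\ge\max(n_0,2^{s+4})$ agrees with $\AX$ on all formulas of size $s$. This gives the first statement.

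For the second, expose the pairs in $L_1\times L_2$. Almost surely we can choose a bottom point and $k=\lceil2\log n\rceil$ middle points $y_1,\dots,y_k$ above it. These $k$ points have a common successor with probability at most $n2^{-k}\le1/n$. If they have none, make $q_i$ true exactly at $y_i$, and $p_i$ true exactly at the points seen by $y_i$. This refutes DIA, which has size $O(k)$, at the bottom point.
\end{proof}

A non-theorem of size $s$ is refuted in a template with $O(s^2)$ points, and templates can be recognized in polynomial time. So almost sure frame validity is in coNP for all six logics. It is coNP-complete, because it agrees with classical validity on formulas without modalities. For {\bf GL} this is due to Verbrugge~\cite{V21}.

\section{Conclusion and future work}\label{conclusion}

On the modal cube, the zero-one law for frame validity holds exactly in the presence of transitivity or Euclideanness. In particular it fails for {\bf T}. For {\bf GL} it holds uniformly up to formulas of logarithmic size, but it depends on both the language and the precise class of frames.

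\subsection{Future work}

We have not axiomatized the almost sure validities of the six logics without a zero-one law, and we do not know whether they are decidable. For {\bf K}, the axiomatization problem is studied by Goranko~\cite{goranko}. Theorem~\ref{limits}(d) also raises the question of which normal extensions of {\bf GL} obey the zero-one law, and whether $\mu_n^{\Lg}(\varphi)$ at least converges for all of them.

\end{document}
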